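# A short proof of the Kendall-type theorem for β-Delaunay tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusakova, Kabluchko and Thäle proved that a weighted typical cell of a β-Delaunay tessellation, conditioned on having large volume, is nearly regular except with exponentially small probability. We give a short proof that starts from the definition of the model. The geometric step is an inequality for the eigenvalues of one matrix. The probabilistic step is a single estimate for the law of the shape given the exact volume. The proof also removes a restriction on the parameters.

## 1. Introduction

### The model

Fix $d\ge2$, $\beta>-1$, $\nu\ge-1$ and $\gamma>0$, and put
$$n=d-1,\qquad p=\frac{d+1+2\beta}{d-1}>1.$$
Let $\eta$ be a Poisson process on $\mathbb R^n\times(0,\infty)$ with intensity measure $\mu=\gamma c_{d,\beta}h^\beta\,dx\,dh$. The value of the normalising constant $c_{d,\beta}>0$ plays no role.

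Any $d$ points $(x_i,h_i)$ with affinely independent $x_i$ determine unique $z\in\mathbb R^n$ and $r>0$ such that
$$h_i=r^2-|x_i-z|^2,\qquad i=1,\dots,d. \tag{1}$$
For points of $\eta$, the simplex $S=\operatorname{conv}(x_1,\dots,x_d)$ is a cell of the **β-Delaunay tessellation** if no point $(x,h)$ of $\eta$ satisfies $h<r^2-|x-z|^2$. The **ν-weighted typical cell** $Z$ is defined by
$$\mathbb E f(Z)\ \propto\ \mathbb E\sum_{\text{cells }S}\mathbf 1\{z\in[0,1]^n\}\operatorname{Vol}(S)^\nu f(S-z) \tag{2}$$
for measurable $f\ge0$; see [4, 5]. Write $V=\operatorname{Vol}(Z)$.

To measure how far a simplex $S$ is from being regular, translate and scale it so that its circumsphere is the unit sphere. Let $\rho(S)$ be the infimum of those $s$ for which there is a regular simplex $T$, inscribed in the unit sphere, such that every vertex of the rescaled $S$ is within distance $s$ of a vertex of $T$. Thus $\rho$ is invariant under similarities and $\rho\le2$. Let $\tau$ be the volume of such a $T$.

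### The theorem

**Theorem 1.** *There is $c=c(d,\beta,\gamma)>0$, and for each $\varepsilon\in(0,1)$ there is $C=C(d,\beta,\varepsilon)<\infty$, such that*
$$\mathbb P\big(\rho(Z)\ge\varepsilon\ \big|\ V\in I\big)\le C\exp\Big(-c\,\varepsilon^2a^{\frac{d+1+2\beta}{d-1}}\Big)$$
*for every $a>0$ and every Borel set $I\subset[a,\infty)$ of positive Lebesgue measure. In particular, $\mathbb P(\rho(Z)\ge\varepsilon\mid V\ge a)\to0$ as $a\to\infty$.*

The intensity $\gamma$ only rescales the tessellation. The dependence on it is suppressed in [5]. Our $c$ is proportional to $\gamma$.

### Previous results

The question goes back to D. G. Kendall. Hug and Schneider [8] answered it for the typical cell of the classical Poisson–Delaunay tessellation. Gusakova, Kabluchko and Thäle [5, Theorem 3.1] proved the bound above for intervals $I=[a,b)$ with $a\ge a_0>0$. They assume $d+2\beta+\nu\ge0$, and their $C$ depends also on $\nu$ and $a_0$. I know of no other proof for the β-model.

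Their argument follows [8]. It quotes the law of $Z$ from [4] and a stability theorem for inscribed simplices from [8]. Two technical lemmas give lower and upper bounds on volume windows $a[1,1+h]$. Short and long intervals are then treated separately, the latter by summing over a geometric sequence of windows.

### What is new

Section 2 is the entire proof of Theorem 1. Beyond calculus and linear algebra, it uses only the Mecke formula for Poisson processes. There are two simplifications.

* **The stability theorem is replaced by a short eigenvalue computation.** The computation covers all simplices *contained in* the unit ball. This is the case the β-model requires, whereas the estimate quoted in [5] is stated for vertices on the sphere.
* **We condition on the exact volume.** All powers of the volume then cancel, and so does $\nu$. One inequality, (7), replaces both technical lemmas, the case distinction and the summation. The parameter restriction and $a_0$ disappear.

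The idea of using a stability estimate to compare irregular simplices with nearly regular ones is that of [8]. Conditioning on the exact size has also been considered for hyperplane mosaics [9]. Formula (5) below is [4, Theorem 4.5], and we include its derivation. Its product form is an instance of the complementary theorems of Miles and of Møller and Zuyev [13], which were applied to large cells in [1].

Section 3 contains two complements that are not needed for Theorem 1. The first removes the dependence of $C$ on $\varepsilon$. The second gives a short proof, with a better rate, of the high-dimensional limit theorem [5, Theorem 4.4].

## 2. Proof of Theorem 1

### Step 1. Simplices in the unit ball

**Lemma.** *Every $n$-dimensional simplex $S$ contained in the unit ball of $\mathbb R^n$ satisfies*
$$\rho(S)^2\le100\,n^2\log\frac{\tau}{\operatorname{Vol}(S)}.$$

*Proof.* The simplex $S$ is an affine image of a regular one. By polar decomposition, its vertices can be written as $Au_i+b$, where $A$ is symmetric and positive definite and $u_1,\dots,u_d$ are the vertices of a regular simplex inscribed in the unit sphere. Since $\langle u_i,u_j\rangle=-1/n$ for $i\ne j$,
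$$\sum_i u_i=0,\qquad \frac nd\sum_i u_iu_i^{\mathsf T}=\mathrm{Id}. \tag{3}$$
The eigenvalues $\lambda_1,\dots,\lambda_n$ of $A$ therefore satisfy
$$\sum_j\lambda_j^2=\frac nd\sum_i|Au_i|^2\le\frac nd\sum_i|Au_i+b|^2\le n.$$
Let $\theta=\max_j|\lambda_j-1|$ be the operator norm of $A-\mathrm{Id}$. Using the last inequality, and then $\log\lambda\le\lambda-1$, we get
$$\theta^2\le\sum_j(\lambda_j-1)^2\le2\sum_j(1-\lambda_j)\le-2\log\det A=2\log\frac{\tau}{\operatorname{Vol}(S)}. \tag{4}$$

It remains to check that $\rho(S)\le7n\theta$. As $\rho\le2$, we may assume $\theta\le1/2$. Let $o$ be the circumcentre of the points $Au_i$. Then $|Au_i|^2-2\langle u_i,Ao\rangle$ does not depend on $i$. Multiplying by $u_i$, summing, and using (3) gives
$$Ao=\frac{n}{2d}\sum_i\big(|Au_i|^2-1\big)u_i.$$
Since $\|A^{-1}\|\le2$ and $\big||Au_i|^2-1\big|\le\frac52\theta$, it follows that $|o|\le\frac52n\theta$.

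The $i$th vertex of the rescaled simplex is $(Au_i-o)/|Au_i-o|$, the point of the unit sphere nearest to $Au_i-o$. Its distance from $u_i$ is thus at most
$$2|Au_i-o-u_i|\le2\theta+5n\theta\le7n\theta. \qquad\square$$

### Step 2. The law of the cell

For $y=(y_1,\dots,y_d)$, let $\Delta(y)$ be the volume of $\operatorname{conv}(y)$. Let $\Omega$ be the open set of those $y$ with $\Delta(y)>0$ and all $|y_i|<1$. The function
$$w(y)=\prod_{i=1}^d(1-|y_i|^2)^\beta$$
is positive and integrable on $\Omega$.

By scaling, the region $\{0<h<r^2-|x-z|^2\}$ has $\mu$-measure $mr^{n+2+2\beta}=mr^{np}$, where $m/\gamma\in(0,\infty)$ depends only on $d$ and $\beta$. The Mecke formula [11, Theorem 4.4] says that an expected sum over $d$-tuples of distinct points of $\eta$ equals the $\mu^d$-integral of the expected summand, with the $d$ points added to $\eta$. Hence the right side of (2) is a constant times
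$$\int \mathbf 1\{z\in[0,1]^n\}\,\Delta(x)^\nu f(\operatorname{conv}(x)-z)\,e^{-mr^{np}}\prod_i h_i^\beta\,dx_i\,dh_i .$$

For fixed $x$, replace $h$ by $(z,r)$ using (1). The Jacobian matrix has rows $2(x_i-z,\,r)$, so its determinant has absolute value $2^dn!\,r\Delta(x)$. Next put $x_i=z+ry_i$. Then
$$h_i=r^2(1-|y_i|^2),\qquad dx\,dh=2^dn!\,r^{d^2}\Delta(y)\,dz\,dr\,dy,\qquad y\in\Omega.$$
Integrating out $z$ shows that we may take $Z=R\operatorname{conv}(Y)$, where $(R,Y)$ has density proportional to
$$r^{nk-1}e^{-mr^{np}}\,\Delta(y)^{\nu+1}w(y)\quad\text{on }(0,\infty)\times\Omega. \tag{5}$$
Here $k=dp+\nu-1$, so that $nk-1=d^2+2d\beta+n\nu$. The function (5) is integrable because $k>0$ and $\nu\ge-1$.

### Step 3. Conditioning on the volume

Substitute $v=r^n\Delta(y)$ in (5). The density of $(V,Y)$ is proportional to
$$v^{k-1}e^{-m(v/\Delta(y))^p}\,\Delta(y)^{2-dp}w(y).$$
Put $t=m(v/\tau)^p$ and $X(y)=(\tau/\Delta(y))^p-1\ge0$. The conditional law of $Y$ given $V=v$ is then the probability measure
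$$Q_t(dy)\ \propto\ e^{-tX(y)}\Delta(y)^{2-dp}w(y)\,dy. \tag{6}$$
It is well defined for every $t>0$, since $e^{-tX}\Delta^{2-dp}$ is bounded. The measure $Q_1$ depends only on $d$ and $\beta$.

Let $\delta=p\varepsilon^2/(200n^2)$. By the Lemma, $\rho(Z)\ge\varepsilon$ implies
$$X(Y)\ge p\log\frac{\tau}{\Delta(Y)}\ge2\delta.$$
The set $\{X<\delta\}$ is open and contains the vertex tuple of a slightly shrunken inscribed regular simplex. So $Q_1(X<\delta)>0$, and we may set $C=e^\delta/Q_1(X<\delta)$. For $t\ge1$,
$$Q_t(X\ge2\delta)=\frac{\int_{\{X\ge2\delta\}}e^{-(t-1)X}\,dQ_1}{\int e^{-(t-1)X}\,dQ_1}\le\frac{e^{-2\delta(t-1)}}{e^{-\delta(t-1)}\,Q_1(X<\delta)}=Ce^{-\delta t}. \tag{7}$$
For $t<1$ the final bound holds trivially, because $Ce^{-\delta t}\ge1$. Thus, for every $v>0$,
$$\mathbb P\big(\rho(Z)\ge\varepsilon\mid V=v\big)\le Ce^{-c\varepsilon^2v^p},\qquad c=\frac{mp}{200\,n^2\tau^p}.$$
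The density of $V$ is positive on $(0,\infty)$, so $\mathbb P(V\in I)>0$. Averaging over $v\in I\subset[a,\infty)$ proves Theorem 1. $\blacksquare$

## 3. Two complements

In this section we also use Miles's classical formula for the moments of a beta simplex [12]; see [10, Section 2.3] for real exponents. With $N=n+2\beta$, it states that for $s\ge0$,
$$M(s):=\int_\Omega\Delta^sw\,dy=\frac{\mathrm{const}}{(n!)^{s}}\cdot\frac{\Gamma\big(1+\frac{dN+ds}2\big)\prod_{j=1}^n\Gamma\big(\frac{j+s}2\big)}{\Gamma\big(1+\frac{dN+ns}2\big)\,\Gamma\big(1+\frac{N+s}2\big)^d}, \tag{8}$$
where the constant depends only on $d$ and $\beta$.

### 3.1. Uniformity in ε

**Proposition 2.** *In Theorem 1, the constant $C$ can be chosen to depend only on $d$ and $\beta$.*

*Proof.* Put $D=\log(\tau/\Delta)$ and $L(s)=\int e^{-sX}dQ_1$. Since $\tau=d^{d/2}/(n!\,n^{n/2})$, Stirling's formula applied to (8) gives, as $s\to\infty$,
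$$\int_\Omega e^{-sD}w\,dy=\tau^{-s}M(s)\asymp s^{-\kappa},\qquad \kappa=\frac{d(d+2\beta)}2-\frac{n(n-1)}4.$$
On $\{D\le1\}$ we have $pD\le X\le e^pD$, and the density of $Q_1$ lies between two positive multiples of $w$. The set $\{D>1\}$ contributes an exponentially small amount both to $L(s)$ and to the integral above. Hence $L(s)\asymp s^{-\kappa}$, and so
$$1\le C_0:=\sup_{s\ge0}\frac{L(s/2)}{L(s)}<\infty.$$
For $t=1+s\ge1$, we can now replace (7) by
$$Q_t(X\ge2\delta)\le e^{-\delta s}\,\frac{L(s/2)}{L(s)}\le C_0e^{\delta}e^{-\delta t}.$$
The final bound is again trivial for $t<1$. As $\delta\le p$, we may take $C=C_0e^p$. $\square$

### 3.2. The log-volume in high dimensions

Now fix $\beta$ and $\nu$ and let $d\to\infty$. Put $\sigma^2=\operatorname{Var}\log V$ and $W=(\log V-\mathbb E\log V)/\sigma$. Let $\Phi$ be the standard normal distribution function. Implied constants depend only on $\beta$ and $\nu$.

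**Theorem 3.** *We have $\sigma^2=\frac12\log d+O(1)$, and the following hold.*

1. $\sup_x|\mathbb P(W\le x)-\Phi(x)|=O\big((\log d)^{-3/2}\big)$.
2. *If $a_d\to\infty$ and $a_d=o(\sqrt{\log d})$, then $W/a_d$ satisfies the large deviation principle with speed $a_d^2$ and rate function $x^2/2$.*

Theorem 4.4 of [5], which extends [6], gives (2), and gives (1) with the rate $(\log d)^{-1/2}$. Its proof bounds the cumulants of all orders. We need only a bound on one third derivative. The rate $(\log d)^{-3/2}$ was obtained for Gaussian determinants and related simplices, also by Fourier methods, in [7].

*Proof.* Let $d\ge5$. The right side of (8) is analytic and has no zeros in $\operatorname{Re}s>-1$. By Landau's theorem [14, Chapter II, §5], the Laplace transform of a positive measure on $[0,\infty)$ is singular at its abscissa of convergence, if that is finite. Applied to $\tau^{-s}M(s)$, this shows that the integral in (8) converges, and that (8) holds, throughout $\operatorname{Re}s>-1$.

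Write $\zeta=\nu+1+s$. By (5), in the same half-plane,
$$\mathbb EV^s=m^{-s/p}\,\frac{\Gamma((k+s)/p)}{\Gamma(k/p)}\cdot\frac{M(\zeta)}{M(\nu+1)}.$$
Let $\ell=\log\Gamma$. Up to an affine function of $s$, the analytic logarithm $K(s)=\log\mathbb EV^s$ equals
$$\sum_{j=1}^n\ell\big(\tfrac{j+\zeta}2\big)+\Big[\ell\big(1+\tfrac{dN+d\zeta}2\big)-\ell\big(1+\tfrac{dN+n\zeta}2\big)-d\,\ell\big(1+\tfrac{N+\zeta}2\big)+\ell\big(\tfrac{k+s}p\big)\Big].$$
The series $\ell''(z)=\sum_{j\ge0}(z+j)^{-2}$ gives, for $x=\operatorname{Re}z\ge1/4$,
$$\ell''(x)=1/x+O(x^{-2}),\qquad \ell'''(z)=O(x^{-2}).$$

Suppose $\operatorname{Re}s\ge-1/2$. The four arguments in the bracket have real parts at least a constant times $d^2,d^2,d,d$, respectively. Their slopes in $s$ are at most $d,d,1,1$. So the bracket has second derivative $O(1)$ at $0$ and third derivative $O(1/d)$. Consequently
$$\sigma^2=K''(0)=\sum_{j=1}^n\frac1{2(j+\nu+1)}+O(1)=\tfrac12\log d+O(1).$$
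Since $\sum j^{-2}<\infty$, we also have $|K'''(s)|\le B$ on $\operatorname{Re}s\ge-1/2$, with $B>0$ independent of $d$. Taylor's formula now gives
$$\mathbb Ee^{sW}=e^{s^2/2+g(s)},\qquad |g(s)|\le B|s|^3/\sigma^3\qquad(\operatorname{Re}s\ge-\sigma/2). \tag{9}$$

For (1), let $T=\sigma^3/(4B)$. For real $u$ with $|u|\le T$, (9) gives $|g(iu)|\le u^2/4$, and therefore
$$\big|\mathbb Ee^{iuW}-e^{-u^2/2}\big|\le B\sigma^{-3}|u|^3e^{-u^2/4}.$$
Esseen's smoothing inequality [3, Section XVI.3] yields
$$\sup_x|\mathbb P(W\le x)-\Phi(x)|\le\frac1\pi\int_{-T}^T\frac{|\mathbb Ee^{iuW}-e^{-u^2/2}|}{|u|}\,du+\frac{24}{\pi\sqrt{2\pi}\,T}=O(\sigma^{-3}).$$

For (2), fix $u\in\mathbb R$. Since $a_d=o(\sigma)$, formula (9) applies to $s=ua_d$ for large $d$, and
$$a_d^{-2}\log\mathbb Ee^{ua_dW}=u^2/2+O(|u|^3a_d/\sigma^3)\longrightarrow u^2/2.$$
The limit is finite and differentiable on $\mathbb R$. The Gärtner–Ellis theorem [2, Theorem 2.3.6] then gives the large deviation principle, with rate function the Legendre transform $x^2/2$. $\square$

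## References

1. G. Bonnet, P. Calka, M. Reitzner, *Cells with many facets in a Poisson hyperplane tessellation*, Adv. Math. 324 (2018), 203–240.
2. A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
3. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
4. A. Gusakova, Z. Kabluchko, C. Thäle, *The β-Delaunay tessellation: description of the model and geometry of typical cells*, Adv. Appl. Probab. 54 (2022); arXiv:2005.13875.
5. A. Gusakova, Z. Kabluchko, C. Thäle, *The β-Delaunay tessellation III: Kendall's problem and limit theorems in high dimensions*, ALEA 19 (2022), 23–50. References here are to the version arXiv:2104.07348.
6. A. Gusakova, C. Thäle, *The volume of simplices in high-dimensional Poisson–Delaunay tessellations*, Ann. H. Lebesgue 4 (2021), 121–153.
7. J. Heiny, S. Johnston, J. Prochno, *Thin-shell theory for rotationally invariant random simplices*, arXiv:2103.11872.
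8. D. Hug, R. Schneider, *Large cells in Poisson–Delaunay tessellations*, Discrete Comput. Geom. 31 (2004), 503–514.
9. D. Hug, R. Schneider, *Asymptotic shapes of large cells in random tessellations*, Geom. Funct. Anal. 17 (2007), 156–191.
10. Z. Kabluchko, D. Temesvari, C. Thäle, *Expected intrinsic volumes and facet numbers of random beta-polytopes*, Math. Nachr. 292 (2019), 79–105; arXiv:1707.02253.
11. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
12. R. E. Miles, *Isotropic random simplices*, Adv. Appl. Probab. 3 (1971), 353–382.
13. J. Møller, S. Zuyev, *Gamma-type results and other related properties of Poisson processes*, Adv. Appl. Probab. 28 (1996), 662–673.
14. D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
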